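\documentclass{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}


\begin{document}

\title[Complexity of Cyclotomic Heights]{On the Complexity of Heights and Diameters of Cyclotomic and Inclusion-Exclusion Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The height $A(n)$ of the cyclotomic polynomial $\Phi_n$ equals 1 if $n$ has at most two odd prime factors. With three or more it has been evaluated only for special families. We show that an efficient general evaluation should not be expected. For every fixed $k\ge3$, deciding whether $A(p_1\cdots p_k)\ge h$, given the primes $p_i$ and the integer $h$, is NP-complete under zero-error randomized reductions. For inclusion-exclusion polynomials it is NP-complete in the ordinary sense. It is also hard to approximate the height or the diameter within an additive error of $\exp((\log n)^{1-\ep})$. On the other hand, in each fixed order, flatness can be tested in polynomial time.
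\end{abstract}

\maketitle

\section{Introduction}
Write the $n$th cyclotomic polynomial as
\[
\Phi_n(x)=\sum_{0\le m\le\varphi(n)}a_mx^m.
\]
Its height is $A(n)=\max|a_m|$ and its diameter is $D(n)=\max a_m-\min a_m$. The height depends only on the odd primes $p_1<\dots<p_k$ dividing $n$, whose number $k$ is called the order of $\Phi_n$. A basic problem of the subject is to determine $A(n)$ from these primes (see \cite{Sa} for a survey).

For $k\le2$ the answer is $A(n)=1$, and one says that $\Phi_n$ is flat. For $k=3$, with primes $p<q<r$, the answer is known under various congruence conditions. Here are three instances.
\begin{itemize}
\item Kaplan \cite{Ka1}: $A(pqr)=1$ if $r\equiv\pm1\pmod{pq}$.
\item Elder \cite{El}: $A(pqr)=1$ if $r\equiv\pm w\pmod{pq}$, $p\equiv1\pmod w$ and $q\equiv1\pmod{pw}$.
\item Bachman \cite{Ba2}: if $1<t<p$, $q>p^2$, $q\equiv t\pmod p$ and $rt\equiv\pm1\pmod{pq}$, then $A(pqr)=1+\min(t^*,p-t^*)$, where $t^*\in[1,p-1]$ is the inverse of $t$ modulo $p$.
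\end{itemize}
The last result comes with an evaluation of the diameter, and it shows that every positive integer is a height. For $k\ge4$ there are Kaplan's periodicity theorem and some flat families of order 4 \cite{Ka2,El}. Outside such families heights are found by running through the coefficients, as in the work of Arnold and Monagan \cite{AM}. This takes time exponential in $\log n$.

One may hope that the evaluations above are special cases of a general formula, involving perhaps modular inverses, continued fractions or Dedekind sums. All of these can be computed in time polynomial in $\log n$. Our main result is that, under a standard hypothesis of complexity theory, no formula with that property exists in any order above 2. Integers are always understood to be given in binary.

\begin{theorem}\label{T1}
Fix $k\ge3$. The problem of deciding, for given odd primes $p_1<\dots<p_k$ and a given integer $h$, whether
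\[
A(p_1\cdots p_k)\ge h
\]
belongs to $\mathrm{NP}$ and is $\mathrm{NP}$-hard under zero-error randomized polynomial-time reductions. In particular, unless $\mathrm{NP}=\mathrm{ZPP}$, no algorithm computes the heights of cyclotomic polynomials of order $k$ from the prime factors of $n$ in time polynomial in $\log n$.
\end{theorem}

The theorem is unconditional, and randomness is used only to find three primes in arithmetic progressions. We know of no earlier hardness result for cyclotomic heights. The closest work is that of Eisenbrand and H\"ahnle \cite{EH} and of Nguyen and Pak \cite{NP1}. They proved that minimizing the number of lattice points in a translate of a polytope is NP-hard, for polygons with many sides and for polytopes in dimension 6, respectively. In those papers the polytope is built to encode the given problem. Here its shape is dictated by $\Phi_n$, and we vary only three primes.

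We should say at once what is not proved. The heights in our construction are large. The theorem does not rule out approximation within a constant factor, and it does not decide whether there are flat polynomials of order 5 or more.

\section{Background and Results}
Let $T$ be a set of $k$ pairwise coprime integers $\ge3$, and let $n_S$ be the product of the elements of a subset $S$. The \emph{inclusion-exclusion polynomial} of order $k$ attached to $T$, introduced in \cite{Ba1}, is
\begin{equation}\label{2.1}
Q_T(x)=\prod_{S\subseteq T}(1-x^{n_S})^{(-1)^{k-|S|}}=\sum_ma_mx^m.
\end{equation}
If $T$ consists of primes, then $Q_T=\Phi_{n_T}$. We write $A^+(T)$ and $A^-(T)$ for the largest and smallest coefficients, $A(T)$ for the height, and $D(T)=A^+(T)-A^-(T)$.

All our hardness results come from the following theorem. Recall that for each fixed $\chi\ge3$ it is NP-complete to decide whether a graph has a proper coloring with $\chi$ colors \cite{GJ}.

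\begin{theorem}\label{T2}
For each $k\ge3$ there are integers $\chi\ge3$ and $J_0$ with the following property. Given a graph $\CG$ with $J\ge J_0$ vertices and an integer $\mu\ge1$, one can compute, in time polynomial in $J+\log\mu$, an integer $h$ and a set $T$ of $k$ pairwise coprime integers $\ge3$ such that
\begin{equation}\label{2.2}
\log n_T\ll_k J^4(J^2+\log\mu)
\end{equation}
and:
\begin{enumerate}
\item[(i)] if $\CG$ is $\chi$-colorable, then $A^+(T)$ and $-A^-(T)$ are both at least $h+\mu$;
\item[(ii)] otherwise, $A^+(T)$ and $-A^-(T)$ are both at most $h-\mu$.
\end{enumerate}
The same can be done with $T$ consisting of odd primes, by a randomized algorithm which never errs and has polynomial expected running time.
\end{theorem}

\begin{corollary}\label{C3}
For each fixed $k\ge3$, deciding whether $A(T)\ge h$, and deciding whether $D(T)\ge d$, are $\mathrm{NP}$-complete problems. For $k=3$, so is deciding whether a given integer is a coefficient of $Q_T$. For cyclotomic polynomials the same statements hold under zero-error randomized reductions.
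\end{corollary}

This contains Theorem~\ref{T1}. The gap $\mu$ allows us to exclude asymptotic formulas too, even those with an error term larger than every power of $\log n_T$.

\begin{corollary}\label{C4}
Fix $k\ge3$ and $0<\ep<1$. Unless $\mathrm P=\mathrm{NP}$, neither $A(T)$ nor $D(T)$ can be computed in polynomial time to within an additive error of $\exp((\log n_T)^{1-\ep})$. Unless $\mathrm{NP}=\mathrm{ZPP}$, the same is true for cyclotomic polynomials.
\end{corollary}

It is essential that $h$ be part of the input, as the next statement shows. It is a simple consequence of Barvinok's theorem \cite{Bar} that the lattice points in a rational polytope of fixed dimension can be counted in polynomial time. For a similar phenomenon in the Frobenius problem see \cite{ADL}.

\begin{corollary}\label{C5}
For fixed $k$, any single coefficient of $Q_T$ can be computed in polynomial time. For fixed $k$ and $h$, it can be decided in polynomial time whether $A(T)\le h$. In particular this applies to flatness.
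\end{corollary}

The corollaries are proved in Section 3. Section 4 contains three lemmas, and Section 5 the proof of Theorem~\ref{T2}, whose idea is as follows. For suitable $T$, a coefficient of $Q_T$ is essentially a weighted count of lattice points near two sides of a triangle. Each side has its own continued fraction, and the two interact only through the size $\tau$ of the triangle. One huge partial quotient on the second side forces the optimal $\tau$ to be a rational number with known denominator. At such $\tau$, the convergents on the first side matter only through their residue classes, and we choose these to describe the graph.

Encoding hard problems by Diophantine approximation and by continued fractions has precedents in the work of Lagarias \cite{La} and of Nguyen and Pak \cite{NP2}. Hardness results for sparse polynomials and roots of unity go back to Plaisted \cite{Pl}.

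\section{Proofs of Corollaries}
\subsection{Proof of Corollary~\ref{C5}}
Multiply out the numerator of \eqref{2.1}, and expand the $2^{k-1}$ factors $(1-x^{n_S})^{-1}$ as geometric series. This expresses $a_m$ as a signed sum of $O_k(1)$ terms. Each term counts the nonnegative integer solutions of an equation $\sum n_Sz_S=m-c$ in $2^{k-1}$ unknowns, so Barvinok's theorem gives the first claim.

In the same way, for fixed $j$, the power sum $\sum_{0\le m<n_T}a_m^j$ is a signed sum of boundedly many lattice point counts in dimension $1+j2^{k-1}$. We can therefore compute
\[
\sum_{0\le m<n_T}\ \prod_{|i|\le h}(a_m-i)^2
\]
in polynomial time, and this number vanishes exactly when $A(T)\le h$.

\subsection{Proof of Corollary~\ref{C3}}
By Corollary~\ref{C5}, one or two indices $m$ serve as a certificate, so the problems are in NP. Apply Theorem~\ref{T2} with $\mu=1$, after adding isolated vertices to $\CG$ if necessary. Then $\CG$ is $\chi$-colorable if and only if $A(T)\ge h$, and if and only if $D(T)\ge2h$. For $k=3$ the coefficients form a set of consecutive integers \cite{GM,Ba1}, and the integer $h$ constructed below is positive. Hence colorability is also equivalent to $h$ being a coefficient.

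\subsection{Proof of Corollary~\ref{C4}}
Choose an integer $C\ge2$ with $(C+4)(1-\ep)<C$ and take $\mu=2^{J^C}$. By \eqref{2.2} we have $\exp((\log n_T)^{1-\ep})<\mu$ for large $J$. An approximation of this quality to $A(T)$ or $D(T)$ distinguishes (i) from (ii).

\section{Preliminaries}
From now on $k$ is fixed, and all constants, implied or not, may depend on $k$. Let $s$ be the product of the first $k-3$ odd primes. Put $f=\Phi_s$ if $s>1$, and $f(x)=1-x$ if $s=1$. Write
\[
f(x)=\sum_{i\ge0}f_ix^i,\qquad \frac1{f(x)}=\sum_{y\ge0}\psi(y)x^y.
\]
By partial fractions, $\psi(y)=\sum_\zeta c_\zeta\zeta^y$, where $\zeta$ runs over the primitive $s$th roots of unity and every $c_\zeta\ne0$. This extends $\psi$ to an $s$-periodic function on $\Z$. We also put
\[
G(y)=\frac1s\sum_{z\bmod s}\psi(z)\psi(y-z)=\sum_\zeta c_\zeta^2\zeta^y.
\]
For every integer $y$ we have
\begin{equation}\label{4.1}
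\sum_if_i\psi(y-i)=\sum_if_iG(y-i)=0.
\end{equation}
For $\bi=(i_1,i_2,i_3)$ we abbreviate $f_{i_1}f_{i_2}f_{i_3}$ to $f_\bi$.

If $g$ is an $s$-periodic function on $\Z$ with mean $\bar g$, let $\Omega[g]$ be the continuous $s$-periodic function on $\mathbb R$, of mean zero, whose second derivative consists of a mass $g(y)$ at each integer $y$ and the constant density $-\bar g$. It depends linearly on $g$. The function $\Omega[g](\eta)+\bar g\eta^2/2$ is piecewise linear with breaks at the integers, and, using left derivatives,
\begin{equation}\label{4.2}
\sum_{\eta\le y<\eta+x}g(y)=\bar gx+\Omega[g]'(\eta+x)-\Omega[g]'(\eta)\qquad[x\ge0].
\end{equation}

Our first lemma is a weighted form of Ostrowski's classical method \cite{Os} for counting lattice points. Let $\theta=E/B=[0;\alpha_1,\dots,\alpha_l]$ be a reduced fraction with convergents $P_\nu/b_\nu$, and put
\[
\theta_\nu=P_\nu-b_\nu\theta,\qquad\ep_\nu=b_\nu\theta_\nu.
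\]
For $0\le\nu<l$ we have the standard estimates
\begin{equation}\label{4.3}
\frac1{2b_{\nu+1}}\le|\theta_\nu|\le\frac1{b_{\nu+1}},\qquad
\alpha_{\nu+1}\le\frac1{|\ep_\nu|}\le\alpha_{\nu+1}+2,
\end{equation}
and $\ep_\nu>0$ for odd $\nu$. Let $\omega(N,Z)=O(1)$ be a function on $\Z^2$ which is $s$-periodic in each variable and has mean $\bar\omega$. Let $\omega_\nu(y)$ be its mean along the line $P_\nu Z-b_\nu N=y$. Then $\omega_\nu$ is $s$-periodic with mean $\bar\omega$. For real $\xi$ and $\tau\ge0$ put
\[
C(z)=\sum_{0\le Z<z}\ \sum_{\substack{N\in\Z\\0\le\xi+Z\theta-N<\tau}}\omega(N,Z).
\]
Here and below, a sum over $0\le Z<z$ with $z<0$ means minus the sum over $z\le Z<0$.

\begin{lemma}\label{L6}
Let $U_\nu(\eta)=\Omega[\omega_\nu](\eta+b_\nu\tau)-\Omega[\omega_\nu](\eta)$. For integers $z=O(B)$,
\[
C(z)=\bar\omega\tau z+\sum_{0\le\nu<l}\frac{U_\nu(z\theta_\nu-b_\nu\xi)-U_\nu(-b_\nu\xi)}{\ep_\nu}+O(l).
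\]
\end{lemma}

\begin{proof}
The function $U_\nu$ is $s$-periodic and piecewise linear. Its slopes are $O(1)$, and its breaks lie in the set $\Z\cup(\Z-b_\nu\tau)$. Put $\eta_\nu(Z)=Z\theta_\nu-b_\nu\xi$. A point $(N,Z)$ on the line $P_\nu Z-b_\nu N=y$ satisfies the condition of the inner sum exactly when
\[
\eta_\nu(Z)\le y<\eta_\nu(Z)+b_\nu\tau.
\]
Consider a block $Z_0\le Z<Z_0+sb_\nu$ with $\nu<l$. It contains $s$ consecutive lattice points of each such line, and $\eta_\nu$ changes across it by $s\ep_\nu$. If $\eta_\nu$ does not meet $\Z\cup(\Z-b_\nu\tau)$ on the way, then by \eqref{4.2} the block contributes exactly
\begin{equation}\label{4.4}
\bar\omega\tau sb_\nu+\frac{U_\nu(\eta_\nu(Z_0+sb_\nu))-U_\nu(\eta_\nu(Z_0))}{\ep_\nu}.
\end{equation}
Otherwise $O(1)$ lines are affected, and \eqref{4.4} is correct up to $O(1)$.

For $\nu=l$ we have $\theta_l=0$, and the same argument shows that a block of length $sB$ contributes $\bar\omega\tau sB+O(1)$. Since $sB\theta_\nu\in s\Z$ for all $\nu$, we may therefore assume that $0\le z<sB$.

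Expand $\lfloor z/s\rfloor=\sum_{\nu<l}d_\nu b_\nu$ greedily, so that $0\le d_\nu\le\alpha_{\nu+1}$. Put $Z_\nu=s\sum_{\nu'>\nu}d_{\nu'}b_{\nu'}$. The ranges $Z_\nu\le Z<Z_{\nu-1}$, for $0\le\nu<l$, cover $[0,z)$ except for fewer than $s$ final values of $Z$. We shall use the lemma only with $\tau=O(1)$, and we assume this throughout; these final values then contribute $O(1)$. The $\nu$th range consists of $d_\nu$ blocks. Across it $\eta_\nu$ moves monotonically by at most $s$, so only $O(1)$ of these blocks are exceptional. Thus the expressions \eqref{4.4} telescope, with total error $O(1)$.

It remains to show that, modulo $s$,
\[
\eta_\nu(Z_{\nu-1})\equiv\eta_\nu(z)+O(|\ep_\nu|)\quad\text{and}\quad
\eta_\nu(Z_\nu)\equiv\eta_\nu(0)+O(|\ep_\nu|).
\]
The first holds because $0\le z-Z_{\nu-1}\le sb_\nu$. For the second, $b_{\nu'}\theta_\nu-b_\nu\theta_{\nu'}$ is an integer, so $Z_\nu\theta_\nu$ is congruent modulo $s$ to
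\[
sb_\nu\sum_{\nu'>\nu}d_{\nu'}\theta_{\nu'}\ll b_\nu\sum_{\nu'>\nu}\frac1{b_{\nu'}}\ll\frac{b_\nu}{b_{\nu+1}}\ll|\ep_\nu|.\qedhere
\]
\end{proof}

Next we introduce the functions which describe the effect of one large partial quotient on the coefficients. A \emph{state} is a pair $\sigma=(j,j')$, with $j$ a residue modulo $s$ and $0\le j'<s$. Put
\begin{align}
g_\bi(y)&=\psi(y-i_1)\,G(j-y-i_2-i_3),\label{4.5}\\
K_\sigma(\eta;\delta)&=\sum_{\bi:\ i_3\le j'}f_\bi\,\Omega[g_\bi]\Bigl(\eta+i_1\delta+i_2\frac s2\Bigr).\label{4.6}
\end{align}
We do not know the maxima of these functions for general $s$. All we need is that, for a suitable $\delta$, the highest maxima are isolated.

\begin{lemma}\label{L7}
The functions $K_\sigma$ are continuous and piecewise affine in $(\eta,\delta)$, with rational coefficients, and
\begin{equation}\label{4.7}
K_\sigma(\eta+s/2;\delta)=-K_\sigma(\eta;\delta).
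\end{equation}
There is a rational $\delta\in(s,2s)$ for which $V=\max_{\sigma,\eta}K_\sigma(\eta;\delta)$ is positive and is attained at only finitely many $\eta$ modulo $s$, all of them rational.
\end{lemma}

\begin{proof}
By \eqref{4.1}, the sum of $f_\bi g_\bi$ over $i_1$ alone vanishes, and so does the sum over $i_2$ alone. Hence
\[
\sum f_\bi\bar g_\bi\Bigl(\eta+i_1\delta+i_2\frac s2\Bigr)^2=s\delta\sum f_\bi\bar g_\bi i_1i_2.
\]
It follows that $K_\sigma$ is affine, with rational coefficients, off the lines
\begin{equation}\label{4.8}
\eta+i_1\delta+i_2s/2\in\Z\qquad[0\le i_1,i_2\le\deg f].
\end{equation}
In $K_\sigma(\eta;\delta)+K_\sigma(\eta+s/2;\delta)$, the pair of arguments of $\Omega[g_\bi]$, taken modulo $s$, does not depend on $i_2$. Summing over $i_2$ gives \eqref{4.7}. Similarly, summing over $i_1$ shows that $K_\sigma=0$ when $\delta=s$ or $2s$.

Take $j'=0$ and $\delta=s+1/2$. Since $s$ is odd and $\bar g_\bi=\sum_\zeta c_\zeta^3\zeta^{j-i_1-i_2}$, we find that
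\[
\frac1s\int_0^sK_\sigma(\eta;\delta)e^{-2\pi i\eta}\,d\eta
=-\frac1{4\pi^2}\sum_\zeta c_\zeta^3f(-\zeta^{-1})^2\zeta^j.
\]
No $f(-\zeta^{-1})$ is zero, so this is nonzero for some $j$. By \eqref{4.7}, the maximum $V$ of $K_\sigma(\eta;\delta)$ over all $\sigma$, all $\eta$ and all $\delta\in[s,2s]$ is therefore positive.

The points of $[0,s]\times[s,2s]$ at which some $K_\sigma$ equals $V$ form a finite union of rational points, segments and polygons. Let $\delta$ be the largest second coordinate of such a point. It is rational, and $s<\delta<2s$. Suppose that $K_\sigma(\eta;\delta)=V$ and that $(\eta,\delta)$ is on none of the lines \eqref{4.8}. Near this point $K_\sigma$ is affine and at most $V$, so it is constant. This contradicts the choice of $\delta$. Thus every maximizing $\eta$ satisfies \eqref{4.8}.
\end{proof}

We fix this $\delta$ and drop it from the notation. Put $\kappa=2\delta/s$, so that $2<\kappa<4$, and call $\sigma$ \emph{extremal} if $\max K_\sigma=V$. Choose an even integer $\Delta>0$ such that:
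\begin{itemize}
\item every maximizing $\eta$ in Lemma~\ref{L7} lies in $(s/\Delta)\Z$;
\item $\kappa\Delta/2$ and $\kappa^2\Delta/2$ are integers;
\item the numerator of $\kappa-1$ divides $\Delta$.
\end{itemize}
Define
\[
H_\sigma(x)=\max_\eta\bigl(K_\sigma(\eta)-K_\sigma(\eta+sx)\bigr).
\]
By \eqref{4.7}, the corresponding minimum is $-H_\sigma(x)$. The function $H_\sigma$ is Lipschitz and has period 1, and $0=H_\sigma(0)\le H_\sigma(x)\le2\max K_\sigma$.

Let $\sigma$ be extremal. Let $\CD_\sigma$ be the set of numbers $(\eta'-\eta)/s$ with $K_\sigma(\eta)=V$ and $K_\sigma(\eta')=-V$, so that $H_\sigma=2V$ on $\CD_\sigma$. Since $K_\sigma$ is piecewise linear and its extreme values are attained at isolated points, there is a constant $c_0>0$ such that
\begin{equation}\label{4.9}
\tfrac12\in\CD_\sigma\subseteq\Delta^{-1}\Z,\qquad H_\sigma(x)\le2V-c_0\dist(x,\CD_\sigma).
\end{equation}
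If $H_\sigma(x)=0$, then $sx$ is a period of $K_\sigma$, whence $x\in\Delta^{-1}\Z$. We take the number of colors $\chi$ to be a prime not dividing $\Delta$. Then $\chi\ge3$ and
\begin{equation}\label{4.10}
\gamma\coloneqq\max_{\sigma\text{ extremal}}\ \sum_{a=1}^{\chi-1}H_\sigma(a/\chi)>0.
\end{equation}
The rational constants $\delta$, $V$, $\Delta$, $\chi$ and $\gamma$ depend only on $k$ and are built into our algorithms.

\begin{example}
In the ternary case $s=1$ and $\psi=G=1$. One finds $\delta=3/2$, $K(\eta)=\|\eta\|-1/4$ and $H(x)=\|x\|$, where $\|x\|$ is the distance from $x$ to the nearest integer.
\end{example}

The last lemma supplies the primes. It is stated for two progressions in order to avoid a possible exceptional modulus.

\begin{lemma}\label{L8}
Given two reduced residue classes whose moduli $Q_1,Q_2$ satisfy $\gcd(Q_1,Q_2)\le s$, and an integer $Y\ge Q_1,Q_2$, one can find a prime in $(Y,(2Y)^{O(1)}]$ lying in one of the two classes, without error and in expected time polynomial in $\log 2Y$.
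\end{lemma}

\begin{proof}
We use the following consequence of \cite[Theorem 2.1]{AGP}. There is an absolute integer $C\ge3$ such that for every $x\ge C$ there is an integer $d(x)>\log x$ for which
\[
\sum_{\substack{p\le x\\p\equiv a\ (\mathrm{mod}\ Q)}}\log p\ge\frac x{2\varphi(Q)}
\]
whenever $\gcd(a,Q)=1$, $Q\le x^{1/C}$ and $d(x)\nmid Q$.

Take $x=(Y+C+3^s)^C$. Then $d(x)>s$, so $d(x)$ does not divide both moduli. In one of the two classes, therefore, a proportion $\gg1/\log x$ of the members of $(Y,x]$ are prime. Sample from the two classes in turn and apply a deterministic polynomial-time primality test \cite{AKS}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}
\subsection{Preparation}
Let $\CG$ have vertices $1,\dots,J$ and edge set $\CE$, with $J$ sufficiently large. Put $W=C_1J$ and $R=C_2J^2$, where the integer constants $C_1$ and then $C_2$ will be chosen in Section 5.4. Form a list of integers $c_1,\dots,c_I$ consisting of
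\begin{align}
&R^J+\chi R^{u-1},\text{ repeated $W$ times,}&&\text{for each vertex }u,\label{5.1}\\
&a\Delta(R^{u-1}-R^{u'-1}),\quad 1\le a<\chi,&&\text{for each edge }uu'.\label{5.2}
\end{align}
Thus $2\le I\ll J^2$. Let $M$ be a positive multiple of $s\Delta R^J\mu$, and put $t=M^2$ and $S=sR^J$.

Let $E_1/B_1=[0;\alpha_1,\dots,\alpha_{4I}]$, where the $n$th group of four partial quotients is
\[
\langle sc_n\rangle,\quad t,\quad\langle-sc_n\rangle,\quad M,
\]
and $\langle\cdot\rangle$ denotes the residue modulo $M$ in $[1,M]$. The vectors $(P_\nu,b_\nu)$ start with $(1,0)$ and $(0,1)$ for $\nu=-1$ and $0$. Modulo $M$, the $n$th group takes them through
\[
(1,sc_n),\quad(0,1),\quad(1,0),\quad(0,1).
\]
Hence $B\coloneqq B_1-1$ and $E_1$ are divisible by $M$. For $\nu=4n-3$, writing $\beta_n=b_\nu$, we have
\begin{equation}\label{5.3}
P_\nu\equiv1,\quad\beta_n\equiv sc_n,\quad B_1\theta_\nu\equiv1\pmod M,\qquad 1/\ep_\nu=t+O(1).
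\end{equation}
We also note that
\begin{equation}\label{5.4}
\beta_{n+1}\ge t\beta_n,\qquad B_1\ge Mt\beta_I,\qquad B\ge Mt^2.
\end{equation}

The second fraction is
\[
E_2/B_2=[0;S,t'],\quad\text{where}\quad t'=\kappa B/S\ge t^2,\quad B_2=\kappa B+1.
\]
Here $t'$ is an integer, and $B_1\equiv B_2\equiv1\pmod s$. A prime dividing $B_1$ does not divide $\Delta$, and modulo this prime $B_2\equiv1-\kappa\not\equiv0$. Thus $s$, $B_1$ and $B_2$ are pairwise coprime. Put
\begin{equation}\label{5.5}
\rho=z_1=\delta B,\qquad z_2=\frac s2B,\qquad y_1=-\frac s2\kappa B=-\rho,\qquad y_2=\delta\kappa B.
\end{equation}
These are multiples of $s$, by the choice of $\Delta$. Also
\[
\Pi\coloneqq B_2z_2-B_1y_2=\frac{sB}2(1-\kappa)(\kappa B+\kappa+1)\ne0.
\]

Now let $p$, $q$ and $r$ be any integers, each $\equiv1\pmod s$, such that
\begin{gather}
\begin{gathered}
p>B^3,\qquad\gcd\bigl(p,\rho(B_1+B_2)\Pi\bigr)=1,\\
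E_1p\equiv-B_2\pmod{B_1},\qquad E_2p\equiv-B_1\pmod{B_2},
\end{gathered}\label{5.6}\\
q>p^3,\qquad\gcd(q,\rho)=1,\qquad\Pi q\equiv B_1\pmod p,\label{5.7}\\
r>q,\qquad(B_1+B_2)\rho r\equiv-B_2\pmod p,\qquad\rho r\equiv-1\pmod q.\label{5.8}
\end{gather}
Let $T$ consist of $p$, $q$, $r$ and the prime factors of $s$. Its elements are pairwise coprime, and
\begin{equation}\label{5.9}
Q_T(x)=f(x^q)f(x^r)f(x^{pqr})\cdot\frac{f(x^p)/f(x)}{f(x^{qr})f(x^{pr})f(x^{pq})}.
\end{equation}
We shall estimate $A^\pm(T)$ for every such $T$, and explain in Section 5.5 how to find one.

\subsection{Reduction to a lattice point count}
The integers
\[
\lambda=(E_1p+B_2)/B_1\quad\text{and}\quad\lambda'=(E_2p+B_1)/B_2
\]
are inverses modulo $p$. Let $\bar q$ and $\bar r$ be inverses of $q$ and $r$ modulo $p$. Let $a^*(m)$ be the coefficient of $x^m$ in the fraction on the right of \eqref{5.9}, with $a^*(m)=0$ for $m<0$.

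\begin{lemma}\label{L9}
Let $m=Lqr+vq+wr$, where $|v|\le r$, $|w|\le q$ and $L=O(p)$. Then
\[
a^*(m)=\sum\psi(L-Y-Z)\psi(Y+w)\psi(Z+v)+O(1),
\]
where the sum is over the integers $Y,Z\ge0$ with $Y+Z\le L$ and
\begin{equation}\label{5.10}
Y+\bar qw\equiv\lambda(Z+\bar rv)\pmod p.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $F(x)=f(x^p)/f(x)=\sum F_ux^u$ has degree less than $sp$, and $F_u=O(1)$. If $\zeta$ is a primitive $s$th root of unity, then $F(\zeta)=p$, because $p\equiv1\pmod s$. Also $F(\zeta\zeta')=0$ for every $p$th root of unity $\zeta'\ne1$. Hence the sum of $F_u\zeta^u$ over any residue class modulo $p$ equals 1. It follows that
\begin{equation}\label{5.11}
\sum_{u\equiv u_0\ (\mathrm{mod}\ p)}F_u\psi(y-u)=\psi(y)
\end{equation}
for all $u_0$ and $y$.

By definition, $a^*(m)$ is the sum of $F_u\psi(X)\psi(X')\psi(X'')$ over the solutions of
\[
u+Xqr+X'pr+X''pq=m,\qquad 0\le u<sp,\quad X,X',X''\ge0.
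\]
Put $\rho'=(\rho r+1)/q$. Reducing the equation modulo $q$ and modulo $r$, we see that its integer solutions are given by
\begin{equation}\label{5.12}
X=L-Y-Z,\qquad pX'=w+qY+\rho u,\qquad pX''=v+rZ-\rho'u,
\end{equation}
where $Y$, $Z$ and $u$ are integers making the last two right sides divisible by $p$. By \eqref{5.8}, we have $(B_1+B_2)\rho'q\equiv B_1\pmod p$. Thus $\rho$ and $\rho'$ are units modulo $p$, and $-\rho r\equiv\lambda\rho'q$. Eliminating $u$, we find that the divisibility conditions are soluble exactly when \eqref{5.10} holds, and that they then determine $u$ modulo $p$.

Since $q>p^3$, we have $0\le\rho u\le q$ and $0\le\rho'u\le r$. So the conditions $X',X''\ge0$ agree with $Y,Z\ge0$ unless $|Y|\le2$ or $|Z|\le2$. Under either set of conditions $Y,Z=O(p)$, and by \eqref{5.10} each of $Y$ and $Z$ determines the other modulo $p$. Replacing one set of conditions by the other therefore changes the sum by $O(1)$.

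Finally, $\rho\equiv0$ and $\rho'\equiv1\pmod s$, so \eqref{5.12} gives $X'\equiv Y+w$ and $X''\equiv Z+v-u\pmod s$. Summing over $u$ by \eqref{5.11} completes the proof.
\end{proof}

\subsection{Evaluation of the coefficients}
Every $m\ge0$ can be written as
\[
m=Lqr+vq+wr,\qquad0\le v<r,\quad0\le w<q,\quad L\ge-1.
\]
If $L=-1$, then $a_m=O(1)$ by \eqref{5.9} and Lemma~\ref{L9}. If $L\ge sp$, then $m$ exceeds the degree and $a_m=0$. For $0\le L<sp$ we put
\begin{gather*}
\sigma=(j,j')=(L+v+w\bmod s,\ \lfloor L/p\rfloor),\qquad\tau=L/p,\\
e\equiv\lambda\bar rv-\bar qw,\qquad e'\equiv-\lambda'e\pmod p.
\end{gather*}

\begin{lemma}\label{L10}
With $\eta_n=v-\beta_ne/p$ and $\eta'=w-Se'/p$, we have
\[
a_m=t\sum_{n=1}^I\bigl(K_\sigma(\eta_n)-K_\sigma(\eta_n+\beta_n\tau)\bigr)
+t'\bigl(K_\sigma(\eta')-K_\sigma(\eta'+S\tau)\bigr)+O(IM).
\]
\end{lemma}

\begin{proof}
By \eqref{5.9}, $a_m=\sum f_\bi a^*(m-i_1q-i_2r-i_3pqr)$. Apply Lemma~\ref{L9} to each term, with $(L_\bi,v-i_1,w-i_2)$ in place of $(L,v,w)$, where $L_\bi=L-i_3p$. The terms with $i_3>j'$ contribute $O(1)$, and we omit them from now on. In the others, translate $(Y,Z)$ by
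\[
(y_\bi,z_\bi)=i_1(y_1,z_1)+i_2(y_2,z_2)\equiv(0,0)\pmod s.
\]
By \eqref{5.7} and \eqref{5.8}, we have $y_1-\lambda z_1\equiv\lambda\bar r$ and $y_2-\lambda z_2\equiv-\bar q\pmod p$. So after the translation every term involves the same set of points,
\[
\Lambda=\{(Y,Z):Y\equiv e+\lambda Z\ (\mathrm{mod}\ p)\}=\{(Y,Z):Z\equiv e'+\lambda'Y\ (\mathrm{mod}\ p)\}.
\]
The term $\bi$ is the sum of the weights
\[
\omega_\bi(Y,Z)=\psi(L-i_3-Y-Z)\psi(Y+w-i_2)\psi(Z+v-i_1)
\]
over the points of $\Lambda$ in the triangle
\begin{equation}\label{5.13}
Y\ge y_\bi,\qquad Z\ge z_\bi,\qquad Y+Z\le L_\bi+y_\bi+z_\bi.
\end{equation}

If two points of $\Lambda$ are at distance $O(B)$, their difference $(Y,Z)$ satisfies $B_1Y\equiv B_2Z\pmod p$. As $p>B^3$, it is then a multiple of $(B_2,B_1)$. Thus any region of diameter $O(B)$ contains $O(1)$ points of $\Lambda$.

Replace the first two conditions in \eqref{5.13} by $Y\ge0$ and $Z\ge0$. Since $y_1+z_1=0$, the new triangle does not depend on $i_1$. By \eqref{4.1}, the new triangles contribute zero in total. Apart from regions of diameter $O(B)$ at the vertices, the old and new triangles differ by two rectangles. Hence
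\begin{equation}\label{5.14}
a_m=-\sum_\bi f_\bi\Biggl(\ \sum_{\substack{(Y,Z)\in\Lambda\\0\le Z<z_\bi,\ 0\le Y<L_\bi}}\omega_\bi(Y,Z)
+\sum_{\substack{(Y,Z)\in\Lambda\\0\le Y<y_\bi,\ 0\le Z<L_\bi}}\omega_\bi(Y,Z)\Biggr)+O(1).
\end{equation}

In the first inner sum write $Y=e+\lambda Z-pN$. The condition on $Y$ becomes
\[
0\le e/p+Z\lambda/p-N<\tau-i_3.
\]
Replacing $\lambda/p$ by $E_1/B_1$ moves the middle expression by $O(B/p)$, which is less than $1/B_1$. This affects only $O(1)$ pairs $(N,Z)$. We may now apply Lemma~\ref{L6} with $\theta=E_1/B_1$ and $\xi=e/p$, and with $\tau-i_3\in[0,s)$ in place of $\tau$.

On summing against $f_\bi$, the terms $\bar\omega_\bi(\tau-i_3)(i_1z_1+i_2z_2)$ cancel by \eqref{4.1}, and so do the terms $U_\nu(-b_\nu\xi)$. By \eqref{4.3}, the indices $\nu$ not of the form $4n-3$ contribute $O(IM)$ in all.

Let $\nu=4n-3$. By \eqref{5.3}, along the line $P_\nu Z-b_\nu N=y$ we have $Z\equiv y\pmod s$, while $Y$ moves in steps $\lambda b_\nu-pP_\nu\equiv-1\pmod s$. The mean of $\omega_\bi$ along this line is therefore $g_\bi(y+v)$, with $g_\bi$ as in \eqref{4.5}. Next, \eqref{5.3} and \eqref{5.5} give
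\[
z_\bi\theta_\nu=\Bigl(i_1\delta+i_2\frac s2\Bigr)(B_1\theta_\nu-\theta_\nu)\equiv i_1\delta+i_2\frac s2+O(1/t)\pmod s.
\]
Also $\beta_n(\tau-i_3)\equiv\beta_n\tau\pmod s$. By \eqref{4.6}, the contribution of $\nu$ to \eqref{5.14} is thus
\[
t\bigl(K_\sigma(\eta_n)-K_\sigma(\eta_n+\beta_n\tau)\bigr)+O(1).
\]

The second inner sum is treated in the same way, with $(Y,w,i_2)$ and $(Z,v,i_1)$ interchanged, $\theta=E_2/B_2$ and $\xi=e'/p$. The index $\nu=0$ contributes $O(S)=O(M)$. For $\nu=1$ we have $(P_1,b_1)=(1,S)$, $\theta_1=1/B_2$ and $1/\ep_1=t'+O(1)$. Moreover
\[
y_\bi\theta_1=\Bigl(i_2\delta-i_1\frac s2\Bigr)\Bigl(1-\frac1{B_2}\Bigr)\equiv i_2\delta+i_1\frac s2+O(1/t')\pmod s.
\]
So the same function $K_\sigma$ appears, and we obtain the remaining term of the lemma.
\end{proof}

Now define the 1-periodic functions
\begin{equation}\label{5.15}
\Psi_\sigma(\tau)=t\sum_{n=1}^IH_\sigma(\beta_n\tau/s)+t'H_\sigma(R^J\tau),
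\end{equation}
and let $\Psi^*$ be their maximum over all states $\sigma$ and all real $\tau$.

\begin{lemma}\label{L11}
Both $A^+(T)$ and $-A^-(T)$ equal $\Psi^*+O(IM)$.
\end{lemma}

\begin{proof}
Lemma~\ref{L10} gives $|a_m|\le\Psi^*+O(IM)$ for all $m$. Conversely, let $\sigma=(j,j')$ and $\tau$ attain $\Psi^*$. By periodicity we may take $j'\le\tau<j'+1$. By \eqref{5.4}, $\Psi_\sigma$ has Lipschitz constant $O(B)$, so at a cost of $O(1)$ we may replace $\tau$ by $L/p$, where $L=\lfloor p\tau\rfloor$. Take $v=0$ and $w\equiv j-L\pmod s$. As $q>sp$, we can still choose $w$ so as to give $e$ any value modulo $p$.

For $0\le x<B_1B_2$, choose $e$ with $B_1e\equiv x\pmod p$. Then $B_2e'\equiv-x\pmod p$, and
\[
e/p=x_1/B_1+O(B/p),\qquad e'/p=x_2/B_2+O(B/p),
\]
where $x_1p\equiv-x\pmod{B_1}$ and $x_2p\equiv x\pmod{B_2}$. By the Chinese remainder theorem, we can therefore place $e/p$ and $e'/p$ within $O(1/B)$ of any two prescribed points modulo 1.

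This lets us prescribe $\eta'$ modulo $s$ to within $O(S/B)=O(1/t')$. It also lets us prescribe all the $\eta_n$ modulo $s$ to within $O(1/t)$. Indeed, start from $\xi=0$ and, for $n=1,\dots,I$ in turn, increase $\xi$ by less than $s/\beta_n$ so that $\beta_n\xi$ has the desired value modulo $s$. By \eqref{5.4}, the later steps change $\beta_n\xi$ by $O(1/t)$, and so does the passage from $\xi$ to $e/p=\xi+O(1/B)$.

Thus all the terms in Lemma~\ref{L10} can be brought simultaneously within $O(1)$ of their maxima, or of their minima.
\end{proof}

\subsection{Evaluation of $\Psi^*$}
Put $\Theta=2Vt'+t(2VJW+\gamma|\CE|)$.

\begin{lemma}\label{L12}
If $\CG$ is $\chi$-colorable, then $\Psi^*\ge\Theta-\gamma t/4$. Otherwise $\Psi^*\le\Theta-\gamma t$.
\end{lemma}

\begin{proof}
Taking $\sigma$ extremal and $R^J\tau=1/2$ shows that $\Psi^*\ge2Vt'$. If $\sigma$ is not extremal, then $\Psi_\sigma\le(2V-c)t'+O(tI)$ for a constant $c>0$. This is less than $2Vt'$, since $t'\ge t^2$. So only extremal states need be considered.

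Let $\sigma$ be extremal, and move $\tau$ to the nearest $\tau'$ with $R^J\tau'\in\CD_\sigma$. By \eqref{4.9}, the last term of \eqref{5.15} increases by at least $c_0\kappa B|\tau-\tau'|/s$. By \eqref{5.4}, the rest changes by
\[
O(t\beta_I|\tau-\tau'|)=O(B|\tau-\tau'|/M).
\]
As $M$ is large, we may assume that $R^J\tau\in\CD_\sigma$. Then $\Delta R^J\tau$ is an integer, while $\beta_n/s\equiv c_n\pmod{\Delta R^J}$ by \eqref{5.3}. Writing $x_u=R^{u-1}\tau$ and recalling \eqref{5.1} and \eqref{5.2}, we obtain
\begin{equation}\label{5.16}
\frac{\Psi_\sigma(\tau)-2Vt'}t
=W\sum_{u=1}^JH_\sigma(R^J\tau+\chi x_u)
+\sum_{uu'\in\CE}\ \sum_{a=1}^{\chi-1}H_\sigma\bigl(a\Delta(x_u-x_{u'})\bigr).
\end{equation}

Suppose that $\CG$ is not $\chi$-colorable. Let $N_u/(\chi\Delta)$ be the multiple of $1/(\chi\Delta)$ nearest to $x_u$, and let $d_u$ be its distance from $x_u$. By \eqref{4.9}, the first term on the right of \eqref{5.16} is at most $2VJW-c_0W\sum d_u$. Replacing each $x_u$ by $N_u/(\chi\Delta)$ changes the second term by $O(J\sum d_u)$. After this replacement, an edge contributes at most $\gamma$, by \eqref{4.10}, and it contributes 0 if $N_u\equiv N_{u'}\pmod\chi$. At least one edge is of the latter kind. If $C_1$ is large enough, the loss $c_0W\sum d_u$ outweighs the error $O(J\sum d_u)$. Then \eqref{5.16} is at most $2VJW+\gamma(|\CE|-1)$, as claimed.

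Suppose instead that $u\mapsto N_u\in\{0,\dots,\chi-1\}$ is a proper coloring. Let $\sigma$ attain the maximum in \eqref{4.10}, and take
\[
\tau=\sum_{u=1}^J\Bigl\lfloor\frac{RN_u}\chi\Bigr\rfloor R^{-u}+\frac12R^{-J}.
\]
Then $R^J\tau\equiv1/2$ and $x_u\equiv N_u/\chi+O(1/R)\pmod1$. Since $H_\sigma(1/2)=2V$ and $\chi\nmid\Delta$, the right side of \eqref{5.16} equals
\[
2VJW+\gamma|\CE|+O(C_1J^2/R).
\]
The error is at most $\gamma/4$ if $C_2$ is large enough.
\end{proof}

\subsection{Completion}
Put $h=\lfloor\Theta-\gamma t/2\rfloor$, a positive integer. Since $t=M^2$ and $M\ge R^J\mu$, for large $J$ the error in Lemma~\ref{L11} is less than $\gamma t/8$, and $\gamma t/8\ge\mu$. So Lemmas~\ref{L11} and \ref{L12} give (i) and (ii) for every solution of \eqref{5.6}--\eqref{5.8}. It remains to produce a solution.

Take $M=s\Delta R^J\mu$. Then
\[
\log B\ll I\log M\ll J^2(J^2+\log\mu),
\]
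and all the parameters can be computed in polynomial time. The congruences for $p$, including $p\equiv1\pmod s$, define a reduced class $p_0$ modulo $Q=sB_1B_2$, with $0<p_0<Q$. Let $\Pi_1=|\rho(B_1+B_2)\Pi|$, and let $\Pi_2$ be the largest divisor of $\Pi_1$ coprime to $p_0$, which is found by repeated gcd computations. Then
\[
p=p_0+Q\Pi_2(1+\Pi_1B^3)
\]
satisfies \eqref{5.6}, because each prime factor of $\Pi_1$ divides exactly one of the two summands. The Chinese remainder theorem now gives $q\equiv1\pmod\rho$ satisfying \eqref{5.7}, and then $r$, with $pqr\le B^{O(1)}$. This proves the deterministic statement.

To obtain primes, we carry out the construction of Section 5.1 twice: once with $M$ as above, and once with $M'=MB_1B_2$. The resulting $B_1'$ and $B_2'$ are $\equiv1\pmod{sB_1B_2}$, so the two moduli for $p$ have greatest common divisor $s$. Lemma~\ref{L8} therefore produces a prime $p$, above any given bound, in the class required by one of the two constructions. For primes of the required sizes, the coprimality conditions in \eqref{5.6} and \eqref{5.7} are automatic.

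Find two such primes $p<p'$. They prescribe reduced classes for $q$ modulo $sp$ and modulo $sp'$, so Lemma~\ref{L8} extends one of them to a pair of primes satisfying \eqref{5.6} and \eqref{5.7}. Repeat the procedure to get a second such pair, with both primes larger than those of the first. The two pairs prescribe reduced classes for $r$, again to moduli with greatest common divisor $s$. One more application of Lemma~\ref{L8} completes one pair to a triple, and we output this triple with the $h$ of the construction to which it belongs.

The lemma has been applied seven times, so
\[
\log(pqr)\ll\log B'\ll J^2\log M'\ll J^4(J^2+\log\mu).
\]
This is \eqref{2.2}, and Theorem~\ref{T2} is proved.

\begin{thebibliography}{99}
\bibitem{AKS} M. Agrawal, N. Kayal and N. Saxena, \emph{PRIMES is in P}, Ann. of Math. 160 (2004), 781--793.
\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. 139 (1994), 703--722.
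\bibitem{ADL} I. Aliev, J. A. De Loera and Q. Louveaux, \emph{Parametric polyhedra with at least $k$ lattice points: their semigroup structure and the $k$-Frobenius problem}, in: Recent Trends in Combinatorics, Springer, 2016.
\bibitem{AM} A. Arnold and M. Monagan, \emph{Calculating cyclotomic polynomials}, Math. Comp. 80 (2011), 2359--2379.
\bibitem{Ba1} G. Bachman, \emph{On ternary inclusion-exclusion polynomials}, Integers 10 (2010), 623--638.
\bibitem{Ba2} G. Bachman, \emph{On heights and diameters of ternary cyclotomic and inclusion-exclusion polynomials}, arXiv:2602.07727.
\bibitem{Bar} A. I. Barvinok, \emph{A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed}, Math. Oper. Res. 19 (1994), 769--779.
\bibitem{EH} F. Eisenbrand and N. H\"ahnle, \emph{Minimizing the number of lattice points in a translated polygon}, arXiv:1207.0979.
\bibitem{El} S. Elder, \emph{Flat cyclotomic polynomials: a new approach}, arXiv:1207.5811.
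\bibitem{GM} Y. Gallot and P. Moree, \emph{Neighboring ternary cyclotomic coefficients differ by at most one}, J. Ramanujan Math. Soc. 24 (2009), 235--248.
\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.
\bibitem{Ka1} N. Kaplan, \emph{Flat cyclotomic polynomials of order three}, J. Number Theory 127 (2007), 118--126.
\bibitem{Ka2} N. Kaplan, \emph{Flat cyclotomic polynomials of order four and higher}, Integers 10 (2010), 357--363.
\bibitem{La} J. C. Lagarias, \emph{The computational complexity of simultaneous Diophantine approximation problems}, SIAM J. Comput. 14 (1985), 196--209.
\bibitem{NP1} D. Nguyen and I. Pak, \emph{On the number of integer points in translated and expanded polyhedra}, arXiv:1805.03685.
\bibitem{NP2} D. Nguyen and I. Pak, \emph{Short Presburger arithmetic is hard}, arXiv:1708.08179.
\bibitem{Os} A. Ostrowski, \emph{Bemerkungen zur Theorie der Diophantischen Approximationen}, Abh. Math. Sem. Univ. Hamburg 1 (1922), 77--98.
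\bibitem{Pl} D. A. Plaisted, \emph{New NP-hard and NP-complete polynomial and integer divisibility problems}, Theoret. Comput. Sci. 31 (1984), 125--138.
\bibitem{Sa} C. Sanna, \emph{A survey on coefficients of cyclotomic polynomials}, Expo. Math. 40 (2022), 469--494.
\end{thebibliography}

\end{document}
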